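\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Iim}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal strip for zeroes of Selberg zeta functions]{The optimal strip for the zeroes of Selberg zeta functions on hyperbolic manifolds of finite volume}
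\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperbolic manifold of finite volume and odd dimension $d\geq5$ with neat cusps. The Selberg zeta functions $Z(s,\sigma)$ of $X$ have zeroes off the critical line $\Real(s)=0$, which come from poles of the scattering matrix. We prove that for every $X$, arithmetic or not, every $\sigma$ and every $a>d/2-1$, only $O(T)$ non-real zeroes of height at most $T$ satisfy $\Real(s)\leq-a$. The value $d/2-1$ is optimal in each of these dimensions. This is the sharp higher-dimensional form of a theorem of Selberg on surfaces. The proof combines decoupling for the cone with the invariance of the Haar measure.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complete, non-compact hyperbolic manifold of finite volume and of dimension $d=2n+1$. On a closed hyperbolic manifold, all non-real singularities of the Selberg zeta functions lie on the critical line. On $X$ this Riemann hypothesis fails, because the scattering matrix contributes further zeroes, which are not eigenvalues of a selfadjoint operator. In this paper we determine, for $d\geq5$, how far from the critical line the bulk of these zeroes can lie.

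We first fix the setting. Write $X=\Gamma\backslash G/K$, where $G=\Spin(d,1)$, $K=\Spin(d)$ and $\Gamma$ is a torsion-free lattice. Let $P_0=MAN$ be the standard parabolic subgroup. A non-trivial semisimple $\gamma\in\Gamma$ is conjugate to an element $m_\gamma a_\gamma\in MA^+$, and we denote its translation length by $\ell(\gamma)$. For $\sigma\in\hat M$ and $\Real(s)>2n$ put
\begin{equation}\label{SZF}
Z(s,\sigma):=\prod_{[\gamma]}\prod_{k=0}^\infty\det\left(\Id-\sigma(m_\gamma)\otimes S^k\Ad(m_\gamma a_\gamma)|_{\bar{\mathfrak n}}\,e^{-(s+n)\ell(\gamma)}\right),
\end{equation}
where $[\gamma]$ runs through the prime semisimple conjugacy classes. We assume that the cusps are neat, that is,
\begin{equation}\label{neat}
\Gamma\cap P=\Gamma\cap N_P
\end{equation}
for each $\Gamma$-cuspidal parabolic subgroup $P$. Under this assumption Pfaff \cite{Pf}, extending work of Bunke and Olbrich \cite{BO} and of Gon and Park \cite{GP}, continued $Z(s,\sigma)$ meromorphically to $\C$. By \cite[Theorem 9.2]{Pf}, the singularities off the real and imaginary axes are zeroes in the half-plane $\Real(s)<0$. They are located at the poles of a scattering determinant.

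For $a>0$ let $N_\sigma(a,T)$ be the number of zeroes of $Z(s,\sigma)$ with $\Real(s)\leq-a$ and $0<|\Iim(s)|\leq T$. Zeroes are always counted with multiplicity. Our main result is the following.

\begin{thrm}\label{T1}
Let $d\geq5$ be odd, let $\Gamma$ satisfy \eqref{neat} and let $\sigma\in\hat M$. Then
\[
N_\sigma(a,T)=O(T)\qquad\text{for every }a>\frac d2-1.
\]
For every odd $d\geq 5$ there is such a lattice $\Gamma$ with $N_1(\frac d2-1,T)\geq(\frac1{2\pi}+o(1))\,T\log T$.
\end{thrm}

The extremal examples are congruence lattices, and the zeroes in question are translates of the zeroes of the Riemann zeta function. Theorem \ref{T1} therefore says that no lattice, arithmetic or not, can move more than $O(T)$ zeroes a fixed distance beyond the line which carries the critical line of $\zeta$ in these examples. The Riemann zeta function is also extremal for the number of zeroes near this line. Let $p$ be the number of cusps of $X$ and put $x_+:=\max\{x,0\}$.

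\begin{thrm}\label{T2}
Let $d\geq7$ be odd, let $\Gamma$ satisfy \eqref{neat} and let $\frac{3d-5}8\leq a\leq\frac d2-1$. Then the zeroes $\eta$ of $Z(s,\sigma)$ satisfy
\[
\sum_{0<|\Iim(\eta)|\leq T}\bigl(|\Real(\eta)|-a\bigr)_+\leq\frac{p\dim(\sigma)}{\pi}\left(\frac d2-1-a+o(1)\right)T\log T.
\]
\end{thrm}

The right hand side is the contribution of $p\dim(\sigma)$ copies of $\zeta(s+n)$. For the spherical scattering determinant both theorems also hold in even dimensions $d\geq6$ and without \eqref{neat}, see Theorem \ref{final} and Remark \ref{general}.

Behind these results lies a statement about geodesics which run from one fixed cusp to another. Let $c(\gamma)$ be the exponential of the sojourn time of such a geodesic in the sense of \cite{Gui}, normalized as in section \ref{seccone}. The number of geodesics with $c(\gamma)\leq L$ is of order $L^{d-1}$.

\begin{thrm}\label{T3}
Let $d\geq5$, odd or even, and let $\Gamma$ satisfy \eqref{neat}. For every $\epsilon>0$, the number of pairs of such geodesics with $c(\gamma),c(\gamma')\leq L$ and $|c(\gamma)-c(\gamma')|\leq1$ is $O(L^{2d-3+\epsilon})$.
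\end{thrm}

By the Cauchy--Schwarz inequality the exponent $2d-3$ cannot be lowered for any $\Gamma$.

\medskip
We now recall what was known. For surfaces, Selberg \cite{Se} showed that the scattering determinant has only $O(T)$ poles at distance at least $a$ from the critical line if $a>1/4$. The modular group shows that this is optimal. Kelmer \cite[Theorem 3]{Ke} extended Selberg's method to all dimensions. In our normalization he obtained the range $a>d/2-3/4$ for the trivial representation $\sigma$, and he pointed out that for $d=3$ this falls short of what holds for the Bianchi groups. He also proved that $\sum|\Real(\eta)|\sim\frac{p(d-1)}{2\pi}T\log T$, where $\eta$ runs through the poles of height at most $T$. Since the poles lie in a strip, $O(T)$ of them form a set of density zero. For non-trivial $\sigma$ we know of no result beyond the range $a>d/2-1/2$, which follows from absolute convergence. The explicit scattering terms used for the second part of Theorem \ref{T1} were computed by Kelmer and Yu \cite{KY}. Our method does not reach the dimensions $d=3,4$, see Remark \ref{lowdim}.

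\medskip
Let us describe the proof. As in \cite{Se} and \cite{Ke}, Littlewood's lemma reduces the problem to the mean square of Dirichlet series of the form $\sum b(\gamma)c(\gamma)^{-z}$. Those papers control the clustering of the numbers $c(\gamma)$ by the boundedness of the scattering matrix. For $d\geq3$ this gives no sharp information on intervals of length one, and we argue geometrically instead.

The number $c(\gamma)$ is a Lorentz product $\ip vw$ of two null vectors. If $\ip vw$ and $\ip{v'}w$ nearly agree, then $w$ is close to the hyperplane which bisects $v$ and $v'$. We thus have to bound how often bisectors coincide, and how often a hyperplane carries an abnormal number of vectors. The use of bisectors to count isosceles triangles is borrowed from combinatorial geometry \cite{LSZ}, \cite{HLR}. Both quantities are governed by one fourth moment, which we estimate in Theorem \ref{fourth}.

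The vectors close to a hyperplane lie near a light cone of one dimension less, to which we apply the decoupling theorem of Bourgain and Demeter \cite{BD}. Such lower-dimensional decoupling is familiar from restriction theory \cite{Gu}, \cite{DZ}. In our situation the invariance of the Haar measure on $\Gamma\backslash G$ turns every decoupled piece into the original problem at a smaller scale, so that the step can be iterated without loss. Decoupling alone does not give the sharp bound. We combine it with a second step, in which the fourth moment is bounded by a count of nearly dependent quadruples and the tolerance in this count is relaxed. The two steps together improve any exponent which is not yet optimal.

\medskip
The paper is organized as follows. Section \ref{secpr} contains notation, a counting lemma and the decoupling theorem. In section \ref{secC} we express the $C$-matrix by Dirichlet series. The fourth moment estimate is proved in section \ref{secfour} and applied to bilinear sums in section \ref{secbil}. In section \ref{secmean} we deduce mean value theorems and Theorem \ref{T3}. The final section \ref{seczero} contains the proofs of Theorems \ref{T1} and \ref{T2}.

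\section{Preliminaries}\label{secpr}

\subsection{}
From now on $d\geq5$ may be odd or even, $\Gamma$ satisfies \eqref{neat}, and we put
\[
m:=d-1\geq4.
\]
If $d$ is even, we only consider the trivial representation $\sigma$. We write $e(x):=e^{2\pi ix}$. The letter $\epsilon$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\Gamma$, $\sigma$, $\epsilon$ and other fixed parameters. A quantity is called negligible if it is $O(R^{-k})$ for every $k$, where $R$ is the large parameter at hand.

\subsection{}\label{seccone}
Let $E:=\R^{m+2}$, with the Euclidean norm $|\cdot|$ and the Lorentz form $\ip vw:=v_0w_0-\sum_{i=1}^{m+1}v_iw_i$. The group $G$ acts on $E$ through $\SO_0(d,1)$, and $K$ is the stabilizer of $(1,0,\dots,0)$. Let $\mathcal C:=\{v:\ip vv=0,\ v_0>0\}$ and $e_\pm:=2^{-1/2}(1,\pm1,0,\dots,0)$. The stabilizer of $e_+$ is $MN$, and $A=\{a_t\}$ acts by $a_te_\pm=e^{\pm t}e_\pm$. Fix a representative $w_0\in K$ of the non-trivial element of the Weyl group. Every $x\in G-P_0$ has a unique Bruhat decomposition
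\begin{equation}\label{Bruhat}
x=n_1\,\mm(x)\,a_t\,w_0\,n_2,\qquad n_1,n_2\in N,\quad \mm(x)\in M,\quad e^{-t}=\ip{e_+}{xe_+}.
\end{equation}
The map $\mm$ is smooth and is invariant under left and right translation by $AN$.

Let $\mathfrak P$ be a set of representatives of the cuspidal parabolic subgroups modulo $\Gamma$. For $P\in\mathfrak P$ choose $k_P\in K$ with $P=k_PP_0k_P^{-1}$, and put $v_P:=k_Pe_+$ and $\Gamma_P:=\Gamma\cap N_P$. By \eqref{neat}, $\Gamma_P$ is the stabilizer in $\Gamma$ of the ray through $v_P$. Let
\[
\V:=\bigcup_{P\in\mathfrak P}\Gamma v_P\subset\mathcal C .
\]
For $P,P'\in\mathfrak P$ let $\DD_{P,P'}$ be the set of double cosets $\Gamma_P\gamma\Gamma_{P'}$ with $\gamma v_{P'}\neq v_P$. They parametrize the geodesics from the cusp $P$ to the cusp $P'$. We put
\[
c(\gamma):=\ip{v_P}{\gamma v_{P'}},\qquad \mm_\gamma:=\mm(k_P^{-1}\gamma k_{P'}).
\]

\subsection{}
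The cusps of $X$ have disjoint embedded horoball neighbourhoods. Hence there is a $c_0>0$ with $\ip v{v'}\geq c_0$ for all distinct $v,v'\in\V$. Write $v=v_0(1,\omega_v)$ with $\omega_v\in S^m$. Then
\begin{equation}\label{chord}
\ip v{v'}=\tfrac12v_0v_0'\,|\omega_v-\omega_{v'}|^2.
\end{equation}
For $g\in\Gamma\backslash G$ and $R\geq1$ let
\[
\V_g(R):=\{v\in g^{-1}\V: C^{-1}R\leq v_0\leq CR\}.
\]
Here $C\geq2$ is a constant. All our estimates are asserted for every $C$, with implied constants depending on $C$, so we may enlarge $C$ during a proof. By \eqref{chord}, the directions $\omega_v$ of the elements of $\V_g(R)$ are $\gg1/R$ apart.

\begin{lem}\label{count}
Let $D,B\geq1$ and $\xi\in E-\{0\}$. The following bounds hold uniformly in $g$.
\begin{enumerate}
\item One has $\#\V_g(R)\ll R^m$. For $v\in\V_g(R)$ there are $O(D^m)$ elements $v'\in\V_g(R)$ with $\ip v{v'}\leq D^2$.
\item The number of $v\in\V_g(R)$ with $|\ip v\xi|\leq B$ is $O(BR^{m-1}(1+|\xi|^{-1}))$.
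\item If $1\leq|\xi|\leq R$ and $\ip\xi\xi\geq-1$, this number is $O(B^m(R/|\xi|)^{m-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the separation of the directions and \eqref{chord}. For the other parts write $\xi=(\xi_0,\xi')$, where we may assume $\xi_0\geq0$. The condition implies $|\xi_0-\xi'\cdot\omega_v|\ll B/R$. If $\xi_0\geq2|\xi'|$, this forces $|\xi|\ll B/R$, and both bounds follow from (1).

Otherwise $|\xi'|\asymp|\xi|$, and $\omega_v$ lies in a slab of width $t\ll B/(R|\xi|)$. The $1/R$-neighbourhood of the slab meets $S^m$ in a set of measure $O(t+1/R)$, which gives (2). In case (3) we have $\xi_0/|\xi'|\geq1-|\xi'|^{-2}$. So the distance $x$ from $\omega_v$ to $\xi'/|\xi'|$ is $O(r)$, where $r:=B^{1/2}/|\xi|\geq1/R$, and $x^2$ lies in an interval of length $O(t)$. The $1/R$-neighbourhood of this annulus has measure $O(r^{m-2}(t+r/R))$, which gives (3).
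\end{proof}

We denote by $\EE$ the integral over $g\in\Gamma\backslash G$ with respect to the invariant probability measure. For a function $\Psi$ on $\mathcal C$ and $h\in G$, invariance of this measure shows that
\begin{equation}\label{inv}
\sum_{v\in g^{-1}\V}\Psi(v)\quad\text{and}\quad\sum_{v\in g^{-1}\V}\Psi(hv)\quad\text{have the same distribution.}
\end{equation}

\subsection{}
We use the case $p=4$ of the decoupling theorem for the cone \cite[Theorem 1.2]{BD}, in its usual form for boundedly overlapping sectors.

\begin{thrm}[Bourgain--Demeter]\label{dec}
Let $m\geq3$ and $B\geq1$. Fix a compact subset of the forward light cone in $\R^{m+1}-\{0\}$ and cover it by boundedly overlapping sectors of angular width $O(1/B)$. If the Fourier transform of $G_j$ is supported in the $O(B^{-2})$-neighbourhood of the $j$-th sector, then
\[
\Bigl\|\sum_jG_j\Bigr\|_{L^4}\ll B^{\frac{m-3}4+\epsilon}\Bigl(\sum_j\|G_j\|_{L^4}^2\Bigr)^{1/2}.
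\]
\end{thrm}

\section{The C-matrix as a Dirichlet series}\label{secC}
Let $\sigma\in\hat M$, and let $\nu\in\hat K$ contain $\sigma$. If $\sigma$ is trivial, we take $\nu$ trivial. Let $\mathbf C(\nu:\sigma:\lambda)$ be the constant term matrix of the Eisenstein series, as in \cite[section 4]{Pf}. We recall the following standard facts, see \cite{HC}, \cite{Wa}. The matrix is meromorphic in $\lambda$. In $\Real(\lambda)\geq0$ it has finitely many poles, all of which lie in $(0,m/2]$. It satisfies
\begin{equation}\label{FE}
\mathbf C(\nu:\sigma:\bar\lambda)^*\,\mathbf C(\nu:\sigma:-\lambda)=\Id .
\end{equation}
Finally, by the Maass--Selberg relations it is bounded on the set $0\leq\Real(\lambda)\leq m$, $|\Iim(\lambda)|\geq1$.

Identify source and target of $\mathbf C(\nu:\sigma:\lambda)$ by a fixed isometry. Let $\mathcal R(\sigma)$ be the set of non-real poles $\eta$ of its determinant, each counted with its order divided by $\dim(\nu)$. They satisfy $\Real(\eta)<0$. For $d=2n+1$, \cite[Theorem 9.2]{Pf} states that the singularities of $Z(s,\sigma)$ off the two axes are zeroes, and that with multiplicities they form the set $\mathcal R(\sigma)$ if $n$ is even and $\mathcal R(w_0\sigma)$ if $n$ is odd.

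The next proposition is the explicit form of Hoffmann's factorization \cite[Theorem 7.1]{Ho}, \cite[Proposition 4.1]{Pf}. For trivial $\sigma$ see also \cite{Ke}.

\begin{prop}\label{Dir}
There is a meromorphic square matrix $\mathbf D(z)$ of size $p\dim(\sigma)$ with the following properties.
\begin{enumerate}
\item For $\Real(z)>m$, each entry is an absolutely convergent series
\begin{equation}\label{entry}
D(z)=\sum_{\gamma\in\DD_{P,P'}}b(\mm_\gamma)\,c(\gamma)^{-z},
\end{equation}
where $b$ is a constant multiple of a matrix coefficient of $\sigma$. For trivial $\sigma$, the function $b$ is a positive constant.
\item In $\Real(z)>m/2$ the matrix $\mathbf D$ has finitely many poles, all real. For $\Real(z)\geq m/2$ bounded and $|\Iim(z)|\geq1$ one has $\|\mathbf D(z)\|\ll|\Iim(z)|^{m/2}$.
\item One has $\det\mathbf D\not\equiv0$. The map $\eta\mapsto m/2-\bar\eta$ takes $\mathcal R(\sigma)$ onto the set of non-real zeroes of $\det\mathbf D$ in $\Real(z)>m/2$ and preserves multiplicities.
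\end{enumerate}
\end{prop}
\begin{proof}
Put $z=\lambda+m/2$. Let $\Phi_\lambda\colon G\to V_\sigma$ be of $K$-type $\nu$ and satisfy $\Phi_\lambda(n_1m_1a_tx)=e^{zt}\sigma(m_1)\Phi_\lambda(x)$ for $n_1\in N$ and $m_1\in M$. Let $l\in V_\sigma^*$. The Eisenstein series attached to $P$ are spanned by the series $\sum_{\gamma\in\Gamma_P\backslash\Gamma}l(\Phi_\lambda(k_P^{-1}\gamma x))$, which converge absolutely for $\Real(z)>m$. We take the constant term along $P'$ at the point $k_{P'}x$ and unfold. By \eqref{Bruhat}, the big cell contributes
\[
\frac1{\vol(\Gamma_{P'}\backslash N_{P'})}\sum_{\gamma\in\DD_{P,P'}}c(\gamma)^{-z}\;l\Bigl(\sigma(\mm_\gamma)\int_N\Phi_\lambda(w_0n_1x)\,dn_1\Bigr).
\]
The integral is the Knapp--Stein operator. On the $K$-type $\nu$ it is a fixed isometry multiplied by a scalar $c_\nu(\lambda)$. In suitable bases we thus have $\mathbf C(\nu:\sigma:\lambda)=c_\nu(\lambda)\,\mathbf D(z)\otimes\Id_{\dim(\nu)}$, with $\mathbf D$ as in (1).

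The function $c_\nu$ is an explicit quotient of Gamma functions, see \cite{EKM} and \cite[section 4]{Pf}. For trivial $\nu$ it is a multiple of $\Gamma(\lambda)/\Gamma(\lambda+m/2)$. It has no non-real zeroes or poles, and Stirling's formula gives $|c_\nu(\lambda)|\asymp|\Iim(\lambda)|^{-m/2}$ for $|\Iim(\lambda)|\geq1$ in vertical strips. Now (2) follows from the facts recalled above, and (3) follows from \eqref{FE}.
\end{proof}

\section{A fourth moment estimate along hyperplanes}\label{secfour}
By a test function we mean a function on $E\times\R$ of the form
\[
f(y,u)=\int_0^\infty\phi(y,a)\,e(au)\,da,\qquad\phi\in C_c^\infty\bigl((E-\{0\})\times(0,\infty)\bigr).
\]
A family of test functions is called bounded if the functions $\phi$ are supported in a common compact set and their derivatives of each order are uniformly bounded. All estimates below are uniform over bounded families. For $R\geq1$ and $\xi\in E$ we define a function of $g\in\Gamma\backslash G$ by
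\[
F_f(R,\xi):=\sum_{v\in g^{-1}\V}f\bigl(v/R,\ip v\xi\bigr).
\]
In the variable $u$, the function $f$ is rapidly decreasing and has mean zero. So $F_f$ measures the irregularity of $g^{-1}\V$ near the hyperplane $\xi^\perp$. Lemma \ref{count} gives $F_f\ll R^m$ and
\begin{align}
F_f(R,\xi)&\ll R^{m-1+\epsilon}(1+|\xi|^{-1}),\label{sup1}\\
F_f(R,\xi)&\ll R^\epsilon(R/|\xi|)^{m-1}\qquad\text{if }1\leq|\xi|\leq R,\ \ip\xi\xi\geq-1.\label{sup2}
\end{align}
We also introduce a weighted count of nearly dependent quadruples,
\[
U(R,\delta):=\EE\sum_{v_1,\dots,v_4\in\V_g(R)}\vol\bigl\{a\in[C^{-1},C]^4:|a_1v_1+a_2v_2-a_3v_3-a_4v_4|\leq\delta\bigr\}.
\]
In such quadruples the subscripts number the vectors, not their coordinates. The aim of this section is the following theorem.

\begin{thrm}\label{fourth}
One has $U(R,1/R)\ll R^{3m-8+\epsilon}$. Moreover, if $\vartheta>0$ is fixed, $\ip\xi\xi\leq-1$ and $|\xi|\leq R^{1-\vartheta}$, then
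\[
\EE|F_f(R,\xi)|^4\ll R^{3m-5+\epsilon}\,|\xi|^{-3}.
\]
\end{thrm}

For $\kappa\geq0$ let $\mathrm H(\kappa)$ be the statement that $U(R,1/R)\ll R^{3m-8+\kappa}$ for every $C$. Trivially $\mathrm H(m+8)$ holds. We shall show that any positive $\kappa$ can be lowered. Throughout we may assume that $R$ is large.

Let $\ee:=(0,\dots,0,1)$ and $\mathcal B:=\{\zeta\in E:|\zeta-\ee|\leq1/10\}$. For a bounded family $\F$ and $\lambda>0$ put
\[
\mathcal M_\F(R,\lambda):=\sup_{f\in\F}\EE|F_f(R,\lambda\ee)|^4.
\]
We first show that the hyperplane can be moved at no cost.

\begin{lem}\label{move}
For each bounded family $\F$ there is a bounded family $\F'$ such that the following holds for all $R$ and $\lambda$.
\begin{enumerate}
\item For $f\in\F$ and $\zeta\in\mathcal B$ one has $\EE|F_f(R,\lambda\zeta)|^4\leq\mathcal M_{\F'}(R,\lambda)$.
\item For every probability measure $\mu$ on $\mathcal B$ one has, with a constant independent of $\mu$,
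\[
\mathcal M_\F(R,\lambda)\ll\sup_{f\in\F'}\EE\int|F_f(R,\lambda\zeta)|^4\,d\mu(\zeta).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For $\zeta$ in a neighbourhood of $\mathcal B$ put $\rho_\zeta:=(-\ip\zeta\zeta)^{1/2}$. Choose $h_\zeta\in G$, depending smoothly on $\zeta$, with $h_\zeta\zeta=\rho_\zeta\ee$. By \eqref{inv}, $F_f(R,\lambda\zeta)$ has the same distribution as $F_{\tilde f}(R,\lambda\ee)$, where $\tilde f(y,u)=f(h_\zeta^{-1}y,\rho_\zeta u)$. This proves (1).

In the same way, $F_f(R,\lambda\ee)$ has the same distribution as $F_{f^\zeta}(R,\lambda\zeta)$, where $f^\zeta(y,u)=f(h_\zeta y,u/\rho_\zeta)$. We multiply by a cutoff in $\zeta$ and expand in a Fourier series. On $\mathcal B$ this gives
\[
f^\zeta=\sum_{k\in\Z^{m+2}}(1+|k|)^{-m-3}e(k\cdot\zeta)f_k,
\]
where the $f_k$ do not depend on $\zeta$ and lie in a bounded family. Minkowski's inequality in $L^4(\Gamma\backslash G\times\mathcal B)$ gives (2).
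\end{proof}

The next lemma is the decoupling step.

\begin{lem}\label{step}
For each bounded family $\F$ there is a bounded family $\F'$ such that for $\lambda\geq1$ and $1\leq B\leq R^{1/5}$ one has
\[
\mathcal M_\F(R,\lambda)\ll B^{3m-5+\epsilon}\,\mathcal M_{\F'}(R/B,\lambda)+1.
\]
\end{lem}
\begin{proof}
Put $\varrho:=B^2/(R\lambda)\leq R^{-3/5}$. By Lemma \ref{move}(2) it suffices to bound the mean of $|F_f(R,\lambda(\ee+\zeta))|^4$ over $g$ and over the ball $|\zeta|\leq\varrho$ in $\ee^\perp\cong\R^{m+1}$, for $f$ in a bounded family. We use coordinates $v=(v_+,v_-,x,v_*)$, where $v_\pm=\ip v{e_\mp}$, $x\in\R^{m-1}$ and $v_*$ is the last coordinate. Then $\ip vv=2v_+v_--|x|^2-v_*^2$.

On our ball $\ip v\zeta\ll R^{2/5}$, so the terms with $|v_*|\geq R^{1/2}$ are negligible. We may therefore assume that $f$ is supported, in the variable $y$, near $\mathcal C\cap\ee^\perp$. By a finite partition of unity and by \eqref{inv}, applied to rotations fixing $\ee$, we may further assume that $y_+\asymp1$ on the support of $f$.

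Choose $\beta\in C_c^\infty(\R^{m-1})$ with $\sum_{j\in\Z^{m-1}}\beta(\cdot-j)=1$, and $\beta_0\in C_c^\infty(\R)$ equal to $1$ near $0$. Put
\[
G_j(\zeta):=\sum_{v\in g^{-1}\V}\beta\Bigl(\frac{Bx}{v_+}-j\Bigr)\beta_0\Bigl(\frac{Bv_*}{v_+}\Bigr)f\bigl(v/R,\lambda\ip v{\ee+\zeta}\bigr).
\]
Only the $O(B^{m-1})$ indices $|j|\ll B$ occur. For $|\zeta|\leq\varrho$ the difference between $F_f(R,\lambda(\ee+\zeta))$ and $\sum_jG_j(\zeta)$ is negligible.

Identify $\ee^\perp$ with its dual by the Lorentz form. The frequencies of $G_j$ are the vectors $a\lambda(v_+,v_-,x)$, where $a\asymp1$, $v_+\asymp R$ and
\[
2v_+v_--|x|^2=v_*^2\ll R^2/B^2,\qquad x/v_+=j/B+O(1/B).
\]
After division by $\lambda R$ they lie in the $O(B^{-2})$-neighbourhood of a sector as in Theorem \ref{dec}. Let $W$ be a Schwartz function with $|W|\geq1$ on the unit ball and with compactly supported Fourier transform. Since $1/\varrho=\lambda R/B^2$, the functions $W(\zeta/\varrho)G_j(\zeta)$ have Fourier supports of the same kind. We apply Theorem \ref{dec} to them for each $g$, use the Cauchy--Schwarz inequality in $j$ and integrate over $g$. The range $|\zeta|>R^{-1/2}$ is negligible because of the decay of $W$. The mean in question is therefore
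\begin{equation}\label{afterdec}
\ll B^{m-3+\epsilon}B^{2(m-1)}\sup_{j}\ \sup_{|\zeta|\leq R^{-1/2}}\EE|G_j(\zeta)|^4+1.
\end{equation}

Fix $j$ and $\zeta$. There is an $h\in G$ which fixes $\ee$ and acts by
\[
h(v_+,v_-,x,v_*)=\Bigl(Bv_+,\ B^{-1}\bigl(v_-+j\cdot x+\tfrac12|j|^2v_+\bigr),\ x+jv_+,\ v_*\Bigr).
\]
Both $h$ and $h^{-1}$ have norm $O(B)$. By \eqref{inv}, $G_j(\zeta)$ has the same distribution as $F_{\tilde f}(R/B,\lambda(\ee+h^{-1}\zeta))$, where for $y=(y_+,y_-,x,y_*)$ we put
\[
\tilde f(y,u):=\beta(x/y_+)\,\beta_0(y_*/y_+)\,f(B^{-1}hy,u).
\]
On the support of $\tilde f$ we have $y_+\asymp1$ and $x,y_*\ll1$. For $y\in\mathcal C$ this implies $y_-\ll1$, so a fixed cutoff in $y_-$ can be inserted without changing the sum. Since $B^{-1}h$ has bounded norm, $\tilde f$ then lies in a bounded family which is independent of $j$, $B$ and $R$. Finally $|h^{-1}\zeta|\ll BR^{-1/2}$, so that $\ee+h^{-1}\zeta\in\mathcal B$. The lemma follows from \eqref{afterdec} and Lemma \ref{move}(1).
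\end{proof}

\begin{lem}\label{pointwise}
Assume $\mathrm H(\kappa)$. If $\vartheta>0$ is fixed, $\ip\xi\xi\leq-1$ and $|\xi|\leq R^{1-\vartheta}$, then
\[
\EE|F_f(R,\xi)|^4\ll R^{3m-5+\epsilon}\,|\xi|^{\kappa-3}.
\]
\end{lem}
\begin{proof}
We first show that for every bounded family $\F$
\begin{equation}\label{Mbound}
\mathcal M_\F(R,\lambda)\ll R^{3m-5+\epsilon}\lambda^{\kappa-3},\qquad1\leq\lambda\leq R.
\end{equation}
For $\lambda=R$ apply Lemma \ref{move}(2) with the normalized Lebesgue measure on $\mathcal B$. Majorize its density by a non-negative Schwartz function whose Fourier transform is supported in the unit ball, and expand the fourth power. This gives $\mathcal M_\F(R,R)\ll U(R,1/R)\ll R^{3m-8+\kappa}$.

In general put $R':=\max\{\lambda,R^\epsilon\}$. Using Lemma \ref{step} $O_\epsilon(1)$ times, we obtain
\[
\mathcal M_\F(R,\lambda)\ll(R/R')^{3m-5+\epsilon}\bigl(\mathcal M_{\F'}(R',\lambda)+1\bigr)
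\]
for a bounded family $\F'$. If $R'=\lambda$ we insert the case just treated. Otherwise $\lambda\leq R^\epsilon$, and we insert the trivial bound $O(R'^{4m})$. This proves \eqref{Mbound}.

Now let $\xi$ be as in the statement. Put $\lambda:=(-\ip\xi\xi)^{1/2}$ and $Y:=R\lambda/|\xi|$. Then $1\leq\lambda\leq|\xi|$ and $Y\geq R^\vartheta\lambda$. Write $\xi=\lambda h\ee$, where $h$ is a boost with parameter $r$ in the plane of the first and last coordinates, followed by an element of $K$. Then $\|h\|\asymp\cosh r\asymp R/Y$ and $(hv)_0=v_0\cosh r+v_*\sinh r$. By \eqref{inv}, $F_f(R,\xi)$ has the same distribution as
\[
\sum_{v\in g^{-1}\V}f\Bigl(\frac YRh\Bigl(\frac vY\Bigr),\lambda\ip v\ee\Bigr).
\]
This sum has $O(R^m)$ non-zero terms. Those with $|v_*|\geq Y^{1/2}$ are negligible, and the others satisfy $v_0\asymp Y$. We may thus insert a fixed cutoff to $|v|\asymp Y$. Up to a negligible error, the sum then equals $F_{\tilde f}(Y,\lambda\ee)$ with $\tilde f$ in a bounded family. By \eqref{Mbound} its fourth moment is
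\[
\ll R^\epsilon Y^{3m-5}\lambda^{\kappa-3}=R^{3m-5+\epsilon}|\xi|^{5-3m}\lambda^{3m-8+\kappa}\leq R^{3m-5+\epsilon}|\xi|^{\kappa-3}.\qedhere
\]
\end{proof}

We now pass back from moments to quadruples, with a coarser tolerance.

\begin{lem}\label{coarse}
Assume $\mathrm H(\kappa)$. If $\vartheta>0$ is fixed and $1\leq\Lambda\leq R^{1-\vartheta}$, then
\[
U(R,1/\Lambda)\ll R^\epsilon\bigl(\Lambda^{\kappa-3}R^{3m-5}+\Lambda^{-m-2}R^{3m-2}\bigr).
\]
\end{lem}
\begin{proof}
Choose $f$ such that $\phi\geq0$, and $\phi(v/R,a)\geq1$ for all $v$ and $a$ in the definition of $U$. Choose a smooth function $W$, supported in the unit ball, whose Fourier transform is non-negative and at least $1$ on the unit ball. Then
\[
U(R,1/\Lambda)\leq\Lambda^{-m-2}\,\EE\int W(\xi/\Lambda)\,|F_f(R,\xi)|^4\,d\xi .
\]
By Lemma \ref{pointwise}, the region $\ip\xi\xi\leq-1$ contributes the first term of the assertion. It remains to show that, for each $g$, the integral of $|F_f|^4$ over the rest of the ball $|\xi|\leq\Lambda$ is $O(R^{3m-2+\epsilon})$.

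For $|\xi|\leq1/R$ this follows from $F_f\ll R^m$. Let $1/R\leq\Delta\leq R$. If $|av-a'v'|\leq1/\Delta$ with $a,a'\asymp1$, then $|\omega_v-\omega_{v'}|\ll1/(R\Delta)$. Given $v$ and $a$, this leaves $O(1+\Delta^{-m})$ choices for $v'$, and for each of them an interval of length $O(1/(R\Delta))$ for $a'$. Using a majorant with Fourier support in the ball of radius $1/\Delta$, we get
\[
\int_{|\xi|\leq2\Delta}|F_f(R,\xi)|^2\,d\xi\ll\Delta^{m+1}R^{m-1}(1+\Delta^{-m}).
\]
On the shell $|\xi|\asymp\Delta$ we multiply this by the square of \eqref{sup1} if $\Delta\leq1$, and by the square of \eqref{sup2} if $\Delta\geq1$. We obtain $R^{3m-3+\epsilon}\Delta^{-1}$ and $R^{3m-3+\epsilon}\Delta^{3-m}$ respectively. Summing over dyadic $\Delta$ completes the proof.
\end{proof}

The last ingredient compares the two tolerances.

\begin{lem}\label{relax}
For $1\leq J\leq R^{1/10}$ one has
\[
U(R,1/R)\ll J^{-3}\,U(R,2J/R)+R^{2m-4},
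\]
where on the right hand side $C$ is replaced by $2C$.
\end{lem}
\begin{proof}
Fix a quadruple. Let $s_1\geq\dots\geq s_4$ be the singular values of the linear map $\mathcal L a:=a_1v_1+a_2v_2-a_3v_3-a_4v_4$. The volume which the quadruple contributes to the left hand side is $\ll\prod_i\min\{1,1/(Rs_i)\}$. If the corresponding set contains a point $a^0$, then the set on the right hand side contains all $a^0+b$ with $|b|\leq1/(2C)$ and $|\mathcal Lb|\leq J/R$. Its volume is therefore $\gg\prod_i\min\{1,J/(Rs_i)\}$. Hence the quadruples with $s_3\geq J/R$ contribute $O(J^{-3}U(R,2J/R))$.

Suppose that $s_3<J/R$, and that $v,v',v''$ are three distinct vectors of the quadruple. Let $D_1^2\geq D_2^2\geq D_3^2\geq c_0$ be their pairwise Lorentz products. By \eqref{chord} and the triangle inequality we have $D_2\asymp D_1$, and all three vectors lie within $O(D_1)$ of the line $\R v$. The matrix with columns $v,v',v''$ thus has singular values $O(R)$, $O(D_1)$ and at most $J/R$. The Gram determinant of the three vectors for the Lorentz form is $2D_1^2D_2^2D_3^2$, and it is at most the Euclidean Gram determinant. Hence $D_1^4D_3^2\ll D_1^2J^2$, and so $D_1\ll J$.

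By Lemma \ref{count}(1), there are thus $O(R^mJ^{3m})$ quadruples with $s_3<J/R$ in which the number of distinct vectors is one, three or four. Since $s_1\gg R$, they contribute $O(R^{m-2}J^{3m})=O(R^{2m-4})$.

If there are exactly two distinct vectors $v,v'$ and $\ip v{v'}\asymp D^2$, then $s_1s_2\geq|v\wedge v'|\gg RD$. The volume is then $O(R^{-3}D^{-1})$, and there are $O(R^mD^m)$ such quadruples. Summing over dyadic $D\ll R$ gives $O(R^{2m-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Assume $\mathrm H(\kappa)$ and let $J=R^\vartheta$ with $0<\vartheta\leq1/10$. Lemma \ref{relax} and Lemma \ref{coarse} with $\Lambda=R/(2J)$ give
\begin{equation}\label{boot}
U(R,1/R)\ll R^\epsilon\bigl(J^{-\kappa}R^{3m-8+\kappa}+J^{m-1}R^{2m-4}\bigr).
\end{equation}
Since $m\geq4$ we have $2m-4\leq3m-8$. So $\mathrm H(\kappa')$ holds for all $\kappa'>\max\{(1-\vartheta)\kappa,(m-1)\vartheta\}$. Let $\kappa_0$ be the infimum of the $\kappa\geq0$ for which $\mathrm H(\kappa)$ holds. If $\kappa_0>0$, we take $\vartheta=\min\{1/10,\kappa_0/m\}$ and $\kappa$ close to $\kappa_0$, and obtain a contradiction. Hence $\kappa_0=0$. This is the first assertion, and the second follows from Lemma \ref{pointwise}.
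\end{proof}

\begin{bmrk}\label{lowdim}
The term $R^{2m-4}$ in \eqref{boot} has the size of the contribution of the trivial quadruples $v_1=v_3$, $v_2=v_4$. For $m\leq3$ it exceeds $R^{3m-8}$. This is why a fourth moment cannot treat the dimensions $d=3,4$.
\end{bmrk}

\section{Bilinear sums}\label{secbil}
Let $L$ be large and put $R_1:=L^{3/8}$, $R_2:=L^{5/8}$. Let $\alpha_v$ and $\beta_w$ be bounded complex coefficients, which may depend measurably on $g$. We consider
\begin{equation}\label{Sg}
S_g(\theta):=\sum_{v\in\V_g(R_1)}\ \sum_{w\in\V_g(R_2)}\alpha_v\beta_w\,e(\theta\ip vw).
\end{equation}

\begin{prop}\label{bil}
For $1\leq H\leq L^{1/4}$ one has
\[
\EE\int_{C^{-1}\leq H|\theta|\leq C}|S_g(\theta)|^2\,d\theta\ll L^{2m-1+\epsilon}H^{-\frac{m+2}4}.
\]
\end{prop}
\begin{proof}
By complex conjugation it suffices to treat $\theta>0$. Choose a test function $f$ such that $\phi\geq0$, and $\phi(w/R_2,H\theta)\geq1$ for all relevant $w$ and $\theta$. The Cauchy--Schwarz inequality in $w$ bounds the integral by a constant multiple of
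\begin{equation}\label{CS}
\frac{R_2^m}H\sum_{w\in g^{-1}\V}\int\phi\Bigl(\frac w{R_2},a\Bigr)\Bigl|\sum_v\alpha_ve\Bigl(\frac{a\ip vw}H\Bigr)\Bigr|^2da\ll\frac{R_2^m}H\sum_{v,v'\in\V_g(R_1)}\Bigl|F_f\Bigl(R_2,\frac{v-v'}H\Bigr)\Bigr|.
\end{equation}
We distinguish three kinds of pairs. Note that $\ip{v-v'}{v-v'}=-2\ip v{v'}$.

\emph{Pairs with $v=v'$.} Their contribution to \eqref{CS} is
\[
\ll R_1^mR_2^{2m}H^{-1}=L^{2m-1}L^{1-3m/8}H^{-1}\leq L^{2m-1}H^{3-3m/2}.
\]
This is acceptable, since $3-3m/2\leq-(m+2)/4$.

\emph{Pairs with $0<\ip v{v'}\leq H^2$.} There are $O(R_1^mD^m)$ pairs with $\ip v{v'}\asymp D^2$, and for these $|v-v'|\gg D$. By \eqref{sup1}, each of them has $F_f\ll R_2^{m-1+\epsilon}H/D$. Summing over dyadic $D\ll H$ and using $R_1\geq H^{3/2}$, we get the contribution
\[
\ll L^{2m-1+\epsilon}(H/R_1)^{m-1}\leq L^{2m-1+\epsilon}H^{-(m-1)/2}.
\]
This is acceptable, since $m\geq4$.

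\emph{Pairs with $\ip v{v'}>H^2$.} Let $\Sigma$ be the expectation of the corresponding part of the last sum in \eqref{CS}. We first replace the values of $F_f$ by local averages. The function $f_1:=u\,\partial_uf$ is again a test function, and $t\frac d{dt}F_f(R_2,t\xi)=F_{f_1}(R_2,t\xi)$. Hence
\[
|F_f(R_2,\xi)|\leq\int_1^2F^*(t\xi)\,dt,\qquad F^*:=|F_f(R_2,\cdot)|+|F_{f_1}(R_2,\cdot)|.
\]
The frequencies of $F_f(R_2,\cdot)$ and $F_{f_1}(R_2,\cdot)$ are $O(R_2)$. So for every $k$, the function $F^*$ is bounded by a constant times its convolution with $R_2^{m+2}(1+R_2|\cdot|)^{-k}$. This kernel varies by a bounded factor on balls of radius $\delta:=1/(4R_2)$, and its part outside the ball of radius $L^{-1/2}$ contributes $O(1)$ to $\Sigma$ if $k$ is large. It follows that
\[
\Sigma\ll1+\sup_{|\xi'|\leq L^{-1/2}}\EE\int r(\xi)\,F^*(\xi+\xi')\,d\xi,
\]
where
\[
r(\xi):=\delta^{-m-2}\sum_{\ip v{v'}>H^2}\vol\bigl\{t\in[1,2]:|\xi-t(v-v')/H|\leq\delta\bigr\}.
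\]
We estimate three integrals. First, $\int r\ll R_1^{2m}$.

Second, if $r(\xi)\neq0$ and $|\xi'|\leq L^{-1/2}$, then $\xi+\xi'$ lies in a fixed set of the form
\[
\Omega=\{\xi:\ip\xi\xi\leq-1,\ |\xi|\ll R_1/H\},
\]
because $R_1L^{-1/2}=o(1)$. As $R_1=R_2^{3/5}$, Theorem \ref{fourth} gives
\begin{equation}\label{F4}
\EE\int_\Omega(F^*)^4\ll R_2^{3m-5+\epsilon}(R_1/H)^{m-1}.
\end{equation}

Third, we have
\[
\int r^2\ll R_2^{m+2}\sum_{\substack{v_1,\dots,v_4\in\V_g(R_1)\\ v_1\neq v_3}}\vol\Bigl\{(t,t')\in[1,2]^2:|t(v_1-v_3)+t'(v_2-v_4)|\leq\frac H{2R_2}\Bigr\}.
\]
Each area on the right is $O(H/(R_2|v_1-v_3|))$. Suppose that the set contains a point $(t,t')$. We have $H/(2R_2)\leq1/(2R_1)$ and $|v_1-v_3|\gg1$. Hence, for $C\geq4$ and a small constant $c_1>0$, the set which occurs in the definition of $U(R_1,1/R_1)$ contains all points
\[
b_0\,(t,t',t,t')+(b_1+b_2,\ b_3,\ b_1,\ 0)
\]
with $1/2\leq b_0\leq1$, $|b_1|\leq c_1/(R_1|v_1-v_3|)$ and $|b_2|,|b_3|\leq c_1/R_1^2$. Its volume is therefore $\gg R_1^{-5}|v_1-v_3|^{-1}$. Comparing term by term and using Theorem \ref{fourth}, we obtain
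\begin{equation}\label{r2}
\EE\int r^2\ll R_2^{m+1}HR_1^5\,U(R_1,1/R_1)\ll R_2^{m+1}HR_1^{3m-3+\epsilon}.
\end{equation}

H\"older's inequality, \eqref{F4} and \eqref{r2} now give
\[
\Sigma\ll1+\Bigl(\EE\int r\Bigr)^{1/2}\Bigl(\EE\int r^2\Bigr)^{1/4}\Bigl(\EE\int_\Omega(F^*)^4\Bigr)^{1/4}\ll L^\epsilon R_1^{2m-1}R_2^{m-1}H^{\frac{2-m}4}.
\]
Multiplying by $R_2^m/H$ gives the assertion.
\end{proof}

\section{Mean values of the Dirichlet series}\label{secmean}
Fix an entry $D(z)$ of $\mathbf D(z)$ as in \eqref{entry}, and write $\DD=\DD_{P,P'}$. For a fixed $\chi\in C_c^\infty((1/4,4))$ put
\[
D_L(t):=\sum_{\gamma\in\DD}b(\mm_\gamma)\,\chi(c(\gamma)/L)\,c(\gamma)^{-it}.
\]
By absolute convergence, $D_L(t)\ll L^{m+\epsilon}$. The bilinear estimate applies when $|t|$ is not much smaller than $L$.

\begin{lem}\label{near}
For $L^{3/4}\leq T\leq L$ one has
\[
\int_{T\leq|t|\leq2T}|D_L(t)|^2\,dt\ll L^{2m+\epsilon}(T/L)^{\frac{m+2}4}.
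\]
\end{lem}
\begin{proof}
We first write $D_L$ as an average of bilinear sums. Fix a non-zero $\chi_0\geq0$ in $C_c^\infty((10,20))$ and put
\[
I(x):=\frac1{\vol(\Gamma\backslash G)}\int_G\chi_0\bigl((g^{-1}e_+)_0\bigr)\,\chi_0\bigl(x\,(g^{-1}e_-)_0\bigr)\,dg,\qquad x>0.
\]
The pair $((g^{-1}e_+)_0,(g^{-1}e_-)_0)$ takes all positive values $(y,y')$ with $2yy'\geq1$, and it is bounded only on relatively compact subsets of $G$. So $I$ is smooth, and it is positive on $[1/4,4]$.

The group $G$ is transitive on the pairs in $\mathcal C\times\mathcal C$ with a given positive product. The group $\Gamma$ acts freely on the pairs of distinct vectors in $\Gamma v_P\times\Gamma v_{P'}$, and $\DD$ is the set of orbits. Since $R_1R_2=L$, unfolding gives
\begin{equation}\label{unfold}
D_L(t)=\EE\sum_{v\in g^{-1}\Gamma v_P}\ \sum_{w\in g^{-1}\Gamma v_{P'}}\chi_0\Bigl(\frac{v_0}{R_1}\Bigr)\chi_0\Bigl(\frac{w_0}{R_2}\Bigr)\,b(\mm_{\gamma_1^{-1}\gamma_2})\,\psi_t(\ip vw).
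\end{equation}
Here $v=g^{-1}\gamma_1v_P$ and $w=g^{-1}\gamma_2v_{P'}$ have first coordinates $v_0$ and $w_0$, and $\psi_t(x):=(\chi/I)(x/L)\,x^{-it}$.

Define $k_v,k_w\in K$ by $g^{-1}\gamma_1k_P\in k_vAN$ and $g^{-1}\gamma_2k_{P'}\in k_wAN$. By \eqref{neat} they depend only on $(g,v)$ and on $(g,w)$, respectively. We have $\mm_{\gamma_1^{-1}\gamma_2}=\mm(k_v^{-1}k_w)$. By \eqref{chord}, the non-zero terms of \eqref{unfold} satisfy $|\omega_v-\omega_w|\gg1$, so $k_v^{-1}k_w$ stays in a fixed compact subset of $K-M$. We may therefore replace $b\circ\mm$ by a fixed smooth function on $K$. Its Peter--Weyl expansion converges absolutely and separates the variables $k_v$ and $k_w$. By Minkowski's inequality it now suffices to prove the asserted bound for
\[
\EE\int_{T\leq|t|\leq2T}\Bigl|\int\psi_t\,d\mu_g\Bigr|^2dt,\qquad\mu_g:=\sum_{v,w}\alpha_v\beta_w\,\delta_{\ip vw},
\]
with $v$, $w$, $\alpha_v$, $\beta_w$ as in \eqref{Sg}.

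Put $H:=L/T$. If $C$ is large and $H|\theta|\notin[2/C,C/2]$, integration by parts gives $\hat\psi_t(\theta)\ll L(T+L|\theta|)^{-k}$ for every $k$. Let $u_g$ be the function whose Fourier transform is $\hat\mu_g(\theta)=S_g(-\theta)$ times a smooth cutoff which equals $1$ on $2/C\leq H|\theta|\leq C/2$ and is supported in $1/C\leq H|\theta|\leq C$. Then $\int\psi_t\,d\mu_g=\int\psi_tu_g\,dx$ up to a negligible error. The Plancherel formulas for the Mellin and the Fourier transform give
\[
\int_\R\Bigl|\int\psi_tu_g\,dx\Bigr|^2dt\ll L\int|u_g|^2\,dx\ll L\int_{C^{-1}\leq H|\theta|\leq C}|S_g(\theta)|^2\,d\theta.
\]
The lemma follows from Proposition \ref{bil}.
\end{proof}

We now put
\[
\tau:=\min\Bigl\{\frac{m+2}4,\ m-3\Bigr\}.
\]
Then $\tau=1$ for $m=4$, and $\tau=(m+2)/4>1$ for $m\geq5$.

\begin{prop}\label{blocks}
Fix $k_0\geq1$. For $T\geq2$ and $1\leq L\leq T^{k_0}$ one has
\[
\int_{T\leq|t|\leq2T}|D_L(t)|^2\,dt\ll L^{2m+\epsilon}\min\bigl\{T/L,\ (T/L)^\tau\bigr\}.
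\]
\end{prop}
\begin{proof}
The range $T\leq L\leq T^{4/3}$ is covered by Lemma \ref{near}. Let $L\geq T^{4/3}$. If $\tilde\chi$ denotes the Mellin transform of $\chi$, then
\[
D_L(t)=\frac1{2\pi i}\int_{\Real(z)=m+1}D(z+it)\,\tilde\chi(z)\,L^z\,dz.
\]
We move the contour to $\Real(z)=m/2+\epsilon$ and apply Proposition \ref{Dir}(2). The poles which we cross have imaginary part $-t$. Their residues are negligible, since $\tilde\chi$ decays rapidly and $L\leq T^{k_0}$. Hence $D_L(t)\ll L^\epsilon(LT)^{m/2}$. With $H=L/T\geq L^{1/4}$, the integral is therefore
\[
\ll L^{m+\epsilon}T^{m+1}=L^{2m+1+\epsilon}H^{-m-1}\leq L^{2m+\epsilon}H^{3-m}.
\]
This proves the proposition for $L\geq T$.

Let $D_L^+$ be the sum $D_L$ formed with $b=1$ and with a function $\chi\geq0$ which is at least $1$ on the support of the given one. We bound $D_L^+(t)$ trivially for $|t|\leq L^\epsilon$. On the remaining dyadic ranges up to $L$ we use the case just proved, for the trivial representation. This gives $\int_{|t|\leq L}|D_L^+(t)|^2dt\ll L^{2m+\epsilon}$. Let $Q(L)$ be the number of pairs $\gamma,\gamma'\in\DD$ such that $c(\gamma)/L$ and $c(\gamma')/L$ lie in the support of the given $\chi$ and $|\log(c(\gamma)/c(\gamma'))|\leq4/L$. Integrating $|D_L^+|^2$ against $(1-|t|/L)_+$, whose Fourier transform is non-negative, we get
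\begin{equation}\label{pairs}
Q(L)\ll L^{-1}\int_{|t|\leq L}|D_L^+(t)|^2\,dt\ll L^{2m-1+\epsilon}.
\end{equation}
Finally let $L\leq T$. We majorize the indicator function of $[-2T,2T]$ by a multiple of $\bigl(\sin(t/2T)/(t/2T)\bigr)^2$ and expand the square. Only pairs with $|\log(c(\gamma)/c(\gamma'))|\leq1/T$ contribute, so the integral is $O(TQ(L))$. Together with \eqref{pairs} this completes the proof.
\end{proof}

Summing \eqref{pairs} over dyadic ranges proves Theorem \ref{T3}, since $2m-1=2d-3$. We can now estimate the Dirichlet series themselves.

\begin{thrm}\label{mean}
For fixed $\alpha$ one has
\[
\int_{2\leq|t|\leq T}\|\mathbf D(\alpha+it)\|^2\,dt\ll\begin{cases}T&\text{if }\alpha>m-\frac12,\\ T^{2(m-\alpha)+\epsilon}&\text{if }m-\frac\tau2\leq\alpha\leq m-\frac12.\end{cases}
\]
\end{thrm}
\begin{proof}
We may assume $\alpha\leq m$, and it suffices to consider one entry $D$ and the range $T\leq|t|\leq2T$. Note that $\alpha>m/2$. Let $\chi_*$ be a smooth function on $[0,\infty)$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $L_0$ be the largest power of $2$ not exceeding $T^{k_0}$. The Mellin transform of $\chi_*$ has a simple pole with residue $1$ at $0$ and decays rapidly. Moving the contour as in the previous proof, we obtain
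\[
D(\alpha+it)=\sum_{\gamma\in\DD}b(\mm_\gamma)\,\chi_*(c(\gamma)/L_0)\,c(\gamma)^{-\alpha-it}+O\bigl(1+L_0^{m/2-\alpha+\epsilon}T^{m/2}\bigr).
\]
The error is $O(1)$ if $k_0$ is large. Up to $O(1)$, the sum equals $\sum_LL^{-\alpha}D_L(t)$, where $L\leq L_0$ runs through the powers of $2$ and $\chi(x)=x^{-\alpha}(\chi_*(x)-\chi_*(2x))$. Proposition \ref{blocks} gives
\[
\Bigl(\int_{T\leq|t|\leq2T}|D(\alpha+it)|^2dt\Bigr)^{1/2}\ll T^{1/2}+\sum_LL^{m-\alpha+\epsilon}\min\bigl\{(T/L)^{1/2},(T/L)^{\tau/2}\bigr\}.
\]
If $m-\alpha<1/2$, we use the first term of the minimum, and the sum is $O(T^{1/2})$ for small $\epsilon$. If $1/2\leq m-\alpha\leq\tau/2$, the minimum is at most $(T/L)^{m-\alpha}$, and the sum is $O(T^{m-\alpha+\epsilon})$.
\end{proof}

\section{The zeroes of the Selberg zeta function}\label{seczero}
We now prove the precise form of our main result. Recall that $\sigma$ is assumed to be trivial if $d$ is even.

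\begin{thrm}\label{final}
Let $d\geq5$ and put
\[
\Sigma_\sigma(a,T):=\sum_{\eta\in\mathcal R(\sigma),\ |\Iim(\eta)|\leq T}\bigl(|\Real(\eta)|-a\bigr)_+.
\]
\begin{enumerate}
\item If $a>d/2-1$, then $\Sigma_\sigma(a,T)=O(T)$.
\item If $d\geq6$ and $(3d-5)/8\leq a\leq d/2-1$, then
\[
\Sigma_\sigma(a,T)\leq\frac{p\dim(\sigma)}\pi\Bigl(\frac d2-1-a+o(1)\Bigr)T\log T.
\]
\item For every $d\geq5$ there is a lattice satisfying \eqref{neat} for which $\mathcal R(1)$ contains, with multiplicity, the points $\rho-m/2$, where $\rho$ runs through the non-trivial zeroes of the Riemann zeta function.
\end{enumerate}
\end{thrm}
\begin{proof}
Put $\alpha:=a+m/2$ and $r:=p\dim(\sigma)$. The ranges of $a$ in (1) and (2) correspond to the two ranges of $\alpha$ in Theorem \ref{mean}. By Proposition \ref{Dir}(3), $\Sigma_\sigma(a,T)$ is the sum of $(\Real(z)-\alpha)_+$ over the zeroes $z$ of $\det\mathbf D$ with $0<|\Iim(z)|\leq T$.

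For $\Real(z)>m$ the function $\det\mathbf D(z)$ is an absolutely convergent Dirichlet series with a discrete set of frequencies tending to infinity, and it is not identically zero. Dividing by its leading term, we obtain a function $\Delta(z)$ with the same zeroes and with $|\Delta(z)-1|\leq1/2$ in some half-plane $\Real(z)\geq\alpha_1$. In particular, only finitely many zeroes satisfy $\Real(z)\geq\alpha$ and $|\Iim(z)|\leq3$.

We apply Littlewood's lemma \cite[section 9.9]{Ti} to $\Delta$ on the rectangle $\alpha\leq\Real(z)\leq\alpha_1$, $t_0\leq\Iim(z)\leq T$, where $t_0\in[2,3]$ and $T$ are not ordinates of zeroes. By Proposition \ref{Dir}(2), $\Delta$ is holomorphic and polynomially bounded in $\Real(z)>m/2$, $\Iim(z)\geq1$. Jensen's formula therefore gives $\arg\Delta=O(\log T)$ on the horizontal sides, see \cite[section 9.4]{Ti}. Using $|\det\mathbf D|\leq\|\mathbf D\|^r$ and the concavity of the logarithm, we get
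\begin{align*}
\sum_{0<\Iim(z)\leq T}(\Real(z)-\alpha)_+&=\frac1{2\pi}\int_{t_0}^T\log|\Delta(\alpha+it)|\,dt+O(T)\\
&\leq\frac{rT}{4\pi}\log\Bigl(1+\frac1T\int_2^T\|\mathbf D(\alpha+it)\|^2\,dt\Bigr)+O(T).
\end{align*}
The same holds in the lower half-plane. Since $m-\frac12-\alpha=\frac d2-1-a$, assertions (1) and (2) follow from Theorem \ref{mean}.

For (3), let $\Gamma_0$ be the group of integral points of $\SO_0(d,1)$. Kelmer and Yu \cite[Theorem 1.1]{KY} computed the constant term $y^z+\Phi(z)y^{m-z}$ of the light-cone Eisenstein series of $\Gamma_0$. This series is a linear combination, with entire coefficients, of the Eisenstein series attached to the cusps. Their result reads
\[
\Phi(z)=\Phi_0(z)\,\frac{\zeta^*(z-m+1)}{\zeta^*(z)}\,\frac{\Lambda(z)}{\Lambda^\sharp(z)},
\]
where $\zeta^*$ is the completed Riemann zeta function and the remaining factors are as follows.
\begin{itemize}
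\item For even $m$ one has $\Lambda(z)=L^*(z-m/2)$ and $\Lambda^\sharp(z)=L^*(z-m/2+1)$, where $L^*$ is $\zeta^*$ or the completed $L$-function of $\chi_{-4}$.
\item For odd $m$ one has $\Lambda(z)=\zeta^*(2z-m)$ and $\Lambda^\sharp(z)=\zeta^*(2z-m+1)$.
\item The function $\Phi_0$ is a product of Gamma quotients and of a rational function of $2^z$. It has no non-real zeroes in $\Real(z)<1$.
\end{itemize}
At a non-trivial zero $\rho$ of $\zeta$, the $L$-functions in the numerator are evaluated at non-real points with negative real part, so they do not vanish. Hence $\Phi$ has a pole at $\rho$ whose order is at least the multiplicity of $\rho$.

Let $\Gamma\subset G$ be a neat congruence subgroup whose image has finite index in $\Gamma_0$. It satisfies \eqref{neat}. The function $\Phi(z)$ is a linear combination, with entire coefficients, of the entries of the matrix $\mathbf C(1:1:z-m/2)$ of $\Gamma$. So this matrix has a pole of at least the same order at $\eta=\rho-m/2$. It is holomorphic at $-\bar\eta$. By \eqref{FE} and Cramer's rule, its determinant vanishes at $-\bar\eta$ to at least this order, and hence has a pole of at least this order at $\eta$.
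\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
As recalled in section \ref{secC}, the zeroes of $Z(s,\sigma)$ off the axes form the set $\mathcal R(\sigma')$, where $\sigma'$ is $\sigma$ or $w_0\sigma$. So Theorem \ref{T2} is Theorem \ref{final}(2). For $d/2-1<a'<a$ we have $(a-a')N_\sigma(a,T)\leq\Sigma_{\sigma'}(a',T)=O(T)$, which is the first part of Theorem \ref{T1}.

The Riemann zeta function has $(\frac1\pi+o(1))T\log T$ non-trivial zeroes $\rho$ with $|\Iim(\rho)|\leq T$. By the functional equation at least half of them satisfy $\Real(\rho)\leq1/2$, that is, $\Real(\rho-m/2)\leq1-d/2$. The second part of Theorem \ref{T1} thus follows from Theorem \ref{final}(3).
\end{proof}

\begin{bmrk}\label{general}
For trivial $\sigma$, parts (1) and (2) of Theorem \ref{final} hold for every non-uniform lattice $\Gamma_1$, also if it has torsion or does not satisfy \eqref{neat}. Indeed, $\Gamma_1$ has a neat subgroup $\Gamma$ of finite index, and its Eisenstein series are finite linear combinations of those of $\Gamma$, with coefficients which are bounded on vertical lines. So Theorem \ref{mean} holds for the matrix $\mathbf D$ of $\Gamma_1$, and the proof above applies unchanged.

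For $6\leq d\leq8$ the group $\Gamma_0$ has one cusp \cite{KY}, and its scattering determinant is $\Phi$. The zeroes of $\zeta^*(z-m+1)$ are symmetric about $\Real(z)=m-1/2$, so in this case equality holds in Theorem \ref{final}(2). The constant in that bound therefore cannot be lowered in general.
\end{bmrk}

\end{document}
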